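\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\YF}{\mathbb{YF}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{A short proof of the Bochkov--Evtushevsky concentration theorem\\
for the Young--Fibonacci graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Take all finite words in the digits $1$ and $2$, and call the digit sum of a
word its rank. Two operations lower the rank by one:
\begin{enumerate}
  \item deleting the leftmost one;
  \item turning into a one any two that has no ones to its left.
\end{enumerate}
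Joining each word to the results of these operations gives the
Young--Fibonacci graph. It goes back to Stanley \cite{St} and Fomin \cite{Fo},
and shares many enumerative properties with the graph of Young diagrams.

A uniformly random path between the empty word and a word of large rank
induces a probability measure on each lower level. The limits of these
measures form the Martin boundary, which Goodman and Kerov determined in
\cite{GK}. It consists of the Plancherel measure and of measures
$\mu_{w,\beta}$, where $\beta\in(0,1]$ and $w$ is a left-infinite word whose
twos are sufficiently sparse. Gnedin and Kerov \cite{GnK} showed that the
Plancherel measure is ergodic. For the other measures this was shown by
Bochkov and Evtushevsky in the preprints \cite{BE1,E2} and the article
\cite{BE}; the $r$-differential graph is treated in \cite{Er}.

The main theorem of \cite{BE1} concerns $\mu_w=\mu_{w,1}$. It says that a
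$\mu_w$-typical word of rank $n$ and the word $w$ have a common suffix of rank
$(1-o(1))n$. The proof there classifies paths by the vertex at which the common
suffix is shortest, derives a formula for the number of paths from a given word
to $2\ldots2$, bounds the resulting elementary symmetric functions, and applies
Stirling's formula and a union bound. The existence of $\mu_w$ is deduced from
the path-counting formula of \cite{E1}. (These comparisons are with the
preprint; I have not seen the text of \cite{BE}.)

The purpose of this note is to replace all these steps by one inequality,
Lemma~\ref{key}, proved by removing the first digit of a word and using
induction. The underlying reason is the one found in \cite{BE1}: a path can
lose a suffix early only if many twos to the left of that suffix survive, and
sparse twos rarely do. The induction makes it unnecessary to count such paths.
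We obtain the theorem in full (Theorem~\ref{main}), together with the two
consequences of it that are used in \cite{E2} (Corollaries~\ref{corQ}
and~\ref{corR}). The proofs rely on no outside results.

\section{Preparation for the proof of the main Theorem}

\begin{notation}
We write $\YF$ for the set of finite words, $\varepsilon$ for the empty word,
$|x|$ for the rank of $x$, and $\YF_n$ for the set of words of rank $n$.
The set of left-infinite words is $\YF_\infty$. For $w\in\YF_\infty$, the word
formed by the last $m$ digits of $w$ is $w_m$. The rank of the longest common
suffix of $v$ and $w$ is $h'(v,w)$.
\end{notation}

\begin{notation}
Let $x,v\in\YF$. Then $d(v,x)$ is the number of downward paths from $x$ to $v$,
and $T(x)$ is the set of downward paths from $x$ to $\varepsilon$. For
$t\in T(x)$ and $0\le n\le|x|$, the vertex of $t$ of rank $n$ is $t(n)$.
\end{notation}

\begin{notation}
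Let $x\in\YF\cup\YF_\infty$. If $x=a2c$, the \emph{weight} of the displayed two
is $|c|+1$. Different twos have different weights; let $G(x)$ be the set of
these weights. For real $l\ge0$ put
\[
  \sigma(x,l):=\sum_{g\in G(x),\ g>l}\frac1g,
  \qquad
  \pi(x):=\prod_{g\in G(x),\ g>1}\Bigl(1-\frac1g\Bigr).
\]
Finally, $\YF_\infty^+:=\{w\in\YF_\infty:\ \pi(w)>0\}$.
\end{notation}

\begin{remark}\label{tail}
Let $w\in\YF_\infty^+$. Since $0<\pi(w)\le e^{-\sigma(w,1)}$, the series
$\sum_{g\in G(w)}1/g$ converges. Hence $\sigma(w,l)\to0$ as $l\to\infty$.
\end{remark}

The next statement is the bijection behind the classical identities
$d(\varepsilon,1y)=d(\varepsilon,y)$ and
$d(\varepsilon,2y)=(|y|+1)\,d(\varepsilon,y)$; see, for example, \cite{GnK}.

\begin{proposition}\label{step}
Let $y\in\YF$ and $g=|y|+1$. Let $s\in T(y)$ and $r\in\{0,\ldots,g-1\}$ be
uniformly random and independent. Then
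\begin{enumerate}
  \item a uniformly random $t\in T(1y)$ is obtained by putting $1y$ in front of
  the path $s$, so that $t(n)=s(n)$ for $0\le n\le|y|$;
  \item a uniformly random $t\in T(2y)$ is obtained by putting, for
  $0\le n\le|2y|$,
  \begin{equation}\label{cases}
    t(n)=
    \begin{cases}
      s(n)      & \text{if } r\ge n,\\
      1\,s(n-1) & \text{if } r=n-1,\\
      2\,s(n-2) & \text{if } r\le n-2.
    \end{cases}
  \end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The only downward edge from $1y$ leads to $y$, which gives 1). The downward
edges from $2y$ lead to $1y$ and to the words $2y'$, where $y\to y'$ is a
downward edge. So a path from $2y$ carries its first digit along for some
steps, turns it into a one, and deletes it at the next step:
\[
  2\,s(g-1)\to\cdots\to2\,s(r)\to1\,s(r)\to s(r)\to\cdots\to s(0).
\]
Every pair $(s,r)$ gives a path in $T(2y)$, and every such path comes from
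exactly one pair. Reading off the vertex of rank $n$ gives \eqref{cases}.
\end{proof}

\begin{notation}
Let $w\in\YF_\infty^+$, $v\in\YF_n$ and $m\ge n$. Then
\[
  \mu_w(v,m):=\frac{d(\varepsilon,v)\,d(v,w_m)}{d(\varepsilon,w_m)},
  \qquad
  \mu_w(v):=\lim_{m\to\infty}\mu_w(v,m).
\]
Thus $\mu_w(v,m)$ is the probability that $t(n)=v$ for a uniformly random
$t\in T(w_m)$.
\end{notation}

\begin{proposition}\label{limit}
Let $w\in\YF_\infty^+$ and $n\ge0$. Then the limit $\mu_w(v)$ exists for every
$v\in\YF_n$, and $\sum_{v\in\YF_n}\mu_w(v)=1$.
\end{proposition}

\begin{proof}
Let $m\ge n$. By Proposition~\ref{step}, passing from $m$ to $m+1$ leaves
$\mu_w(v,m)$ unchanged if the new digit is a one. If it is a two of weight $g$,
the change is at most $n/g$ in absolute value, because $t(n)=s(n)$ unless
$r<n$. These bounds are summable by Remark~\ref{tail}, so the limit exists.
The equality $\sum_{v\in\YF_n}\mu_w(v,m)=1$ passes to the limit.
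\end{proof}

\section{Proof of the main Theorem}

\begin{notation}
Let $w\in\YF_\infty$, $n\ge0$ and $\delta\in(0,1)$. Then
\[
  P(w,n,\delta):=\{v\in\YF_n:\ h'(v,w)\ge(1-\delta)n\},
  \qquad
  \overline P(w,n,\delta):=\YF_n\setminus P(w,n,\delta).
\]
\end{notation}

\begin{theorem}[{\cite[Theorem 2]{BE1}}]\label{main}
Let $w\in\YF_\infty^+$ and $\delta\in(0,1)$. Then
\begin{enumerate}
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in\overline P(w,n,\delta)}\mu_w(v)=0;$
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in P(w,n,\delta)}\mu_w(v)=1.$
\end{enumerate}
\end{theorem}

We derive it from an inequality for finite words.

\begin{lemma}\label{key}
Fix $b\in\YF$. For a word $x\in\YF$ ending in $b$ and for $0\le n\le|x|$, let
$q(x,n)$ be the probability that $t(n)$ does not end in $b$, where $t\in T(x)$
is uniformly random. Then
\[
  q(x,n)\le2^{|b|-n}\,e^{3n\sigma(x,|b|)}.
\]
\end{lemma}

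\begin{proof}
We use induction on the number of digits of $x$, for all $n$ at once. If
$n\le|b|$, the right side is at least $1$. If $n=|x|$, the left side is $0$.
So we may assume $|b|<n<|x|$. Then $x=1y$ or $x=2y$, where $y$ ends in $b$. Put
\[
  M:=2^{|b|-n}\,e^{3n\sigma(y,|b|)}.
\]

$1^\circ$ Let $x=1y$. Then $q(x,n)=q(y,n)\le M$ by Proposition~\ref{step} and
the induction hypothesis, and $\sigma(x,|b|)=\sigma(y,|b|)$.

$2^\circ$ Let $x=2y$ and $g=|y|+1$. Then $n\le g$ and
$\sigma(x,|b|)=\sigma(y,|b|)+1/g$. Build $t$ from $(s,r)$ by \eqref{cases} and
condition on the value of $r$; the path $s$ remains uniform.
\begin{itemize}
  \item If $r\ge n$, then $t(n)=s(n)$. This word fails to end in $b$ with
  probability $q(y,n)\le M$.
  \item If $r<n$, then $t(n)$ ends in $s(k)$, where $k\in\{n-1,n-2\}$ is
  determined by $r$. So $t(n)$ fails to end in $b$ with probability at most
  $q(y,k)\le2^{n-k}M\le4M$.
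\end{itemize}
The event $r<n$ has probability $n/g$. Therefore
\[
  q(x,n)\le\Bigl(1-\frac ng\Bigr)M+\frac ng\cdot4M
  =\Bigl(1+\frac{3n}g\Bigr)M
  \le e^{3n/g}M
  =2^{|b|-n}\,e^{3n\sigma(x,|b|)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $n$, let $b$ be the shortest suffix of $w$ with $|b|\ge(1-\delta)n$. Then
$|b|-n\le2-\delta n$, and no word of $\overline P(w,n,\delta)$ ends in $b$.
For $m\ge n$ the word $w_m$ ends in $b$, and
$\sigma(w_m,|b|)\le\sigma(w,(1-\delta)n)$. Applying Lemma~\ref{key} to $x=w_m$
and letting $m\to\infty$, we get
\[
  \sum_{v\in\overline P(w,n,\delta)}\mu_w(v)
  \le4\Bigl(2^{-\delta}\,e^{3\sigma(w,(1-\delta)n)}\Bigr)^{n}.
\]
By Remark~\ref{tail}, the expression in parentheses tends to $2^{-\delta}<1$.
This proves 1), and 2) follows by Proposition~\ref{limit}.
\end{proof}

\begin{remark}
For any $z>1$, the proof of Lemma~\ref{key} works with $z$, $z^2-1$, $z^2$ in
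place of the constants $2$, $3$, $4$. So the sum in 1) is $O(e^{-cn})$ for
every $c>0$.
\end{remark}

\section{Proof of Corollary \ref{corQ}}

\begin{notation}
Let $w\in\YF_\infty$ and $n,l\ge0$. Then
\[
  Q(w,n,l):=\{v\in\YF_n:\ h'(v,w)\ge l\},
  \qquad
  \overline Q(w,n,l):=\YF_n\setminus Q(w,n,l).
\]
\end{notation}

\begin{corollary}\label{corQ}
Let $w\in\YF_\infty^+$ and $l\ge0$. Then
\begin{enumerate}
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in\overline Q(w,n,l)}\mu_w(v)=0;$
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in Q(w,n,l)}\mu_w(v)=1.$
\end{enumerate}
\end{corollary}

\begin{proof}
For $n\ge2l$ we have $P(w,n,\frac12)\subseteq Q(w,n,l)$. Both claims now follow
from Theorem~\ref{main} and Proposition~\ref{limit}.
\end{proof}

\section{Proof of Corollary \ref{corR}}

\begin{notation}
Let $w\in\YF_\infty^+$, $n\ge0$ and $\eta>0$. Then
\[
  R(w,n,\eta):=\Bigl\{v\in\YF_n:\ \Bigl|\frac{\pi(v)}{\pi(w)}-1\Bigr|<\eta\Bigr\},
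  \qquad
  \overline R(w,n,\eta):=\YF_n\setminus R(w,n,\eta).
\]
\end{notation}

\begin{corollary}\label{corR}
Let $w\in\YF_\infty^+$ and $\eta>0$. Then
\begin{enumerate}
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in\overline R(w,n,\eta)}\mu_w(v)=0;$
  \item $\displaystyle\lim_{n\to\infty}\sum_{v\in R(w,n,\eta)}\mu_w(v)=1.$
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\delta=\frac12\min(\eta,1)$. It suffices to show that
$P(w,n,\delta)\subseteq R(w,n,\eta)$ for large $n$.

Let $n\ge2$ and $v\in P(w,n,\delta)$. Write $v=ab$, where $b$ is the longest
common suffix of $v$ and $w$. Then $|b|\ge n/2\ge1$ and $|a|\le\delta n$. For
$x\in\{v,w\}$, the twos of $x$ outside the suffix $b$ are exactly those of
weight greater than $|b|$, so
\[
  1-\sigma(x,|b|)\ \le\ \frac{\pi(x)}{\pi(b)}
  =\prod_{g\in G(x),\ g>|b|}\Bigl(1-\frac1g\Bigr)\ \le\ 1.
\]
The prefix $a$ contains at most $\delta n/2$ twos, and each has weight greater
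than $n/2$ in $v$. Hence $\sigma(v,|b|)\le\delta$. Also
$\sigma(w,|b|)\le\sigma(w,n/2)$, which tends to $0$ by Remark~\ref{tail}. Thus,
for all $n$ beyond a threshold that does not depend on $v$,
\[
  1-\eta<1-\delta\le\frac{\pi(v)}{\pi(w)}\le\frac1{1-\sigma(w,n/2)}<1+\eta.
  \qedhere
\]
\end{proof}

\section{Acknowledgements}

\begin{itemize}
  \item The statements of Theorem~\ref{main} and of both Corollaries, most of
  the notation, and the reduction of the Corollaries to the inclusions
  $P\subseteq Q$ and $P\subseteq R$ are due to Bochkov and Evtushevsky
  \cite{BE1}.
  \item I claim no novelty for Proposition~\ref{step}; for a related encoding
  of paths by Young--Fibonacci tableaux, see \cite{Nz}. Splitting off the first
  digit is a standard device for the Plancherel measure \cite{GnK,EP}, and the
  shape of the bound in Lemma~\ref{key} is that of a Chernoff bound.
\end{itemize}

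\end{document}
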